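\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\tilde{B}}

\title{\textbf{Energy Efficient Scheduling on Heterogeneous Processors beyond the Bell Number}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study energy minimization on fully heterogeneous speed-scalable processors, with preemption and without migration.
The best known approximation ratio, due to Bampis, Kononov, Letsios, Lucarelli and Sviridenko, is $(1+\varepsilon)\B_\alpha$,
where $\alpha$ is the largest exponent of a power function and $\B_\alpha=2^{\Theta(\alpha\log\alpha)}$ is the generalized Bell number.
We first give a deterministic $8^\alpha$-approximation algorithm.
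A ratio of order $(3/2)^\alpha$ is already $\mathcal{NP}$-hard to achieve, so the optimal ratio is $2^{\Theta(\alpha)}$ unless $\mathcal{P}=\mathcal{NP}$.
We then show that the Bell number is not the optimal ratio for any $\alpha>1$:
randomized rounding followed by one round of corrections has ratio $\B_\alpha-\delta_\alpha$ for a constant $\delta_\alpha>0$.
\end{abstract}

\section{Introduction}

A speed-scalable processor saves energy by running slowly whenever the deadlines permit.
In the model of Yao et al.~\cite{YDS}, the power drawn at speed $s$ is $s^\alpha$, and energy is power integrated over time.
On a heterogeneous platform the scheduler must also choose a processor for each job, and this choice is what makes the problem hard.

We consider the \emph{fully heterogeneous} model of Bampis et al.~\cite{BKLLS}.
There is a set $\mathcal{J}$ of $n$ jobs and a set of $m$ processors.
Processor $i$ draws power $s^{\alpha_i}$ at speed $s$, where $\alpha_i\ge1$.
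On processor $i$, job $j$ has work $w_{ij}>0$ and a \emph{window} $[r_{ij},d_{ij}]$ of positive length; some pairs $(i,j)$ may be forbidden.
Each job must be assigned to one processor and completed, possibly with preemptions, inside its window there.
The objective is to minimize the total energy.

Bampis et al.\ assign the jobs independently at random according to a linear program (LP).
In the worst case the number of jobs that collide at a given time is then a Poisson variable, and its $\alpha$-th moment is their ratio.
In this paper we show that this loss is not inherent in the problem.

\subsection{Related Work}

The single processor problem is solvable in polynomial time~\cite{YDS}.
For homogeneous processors without migration, Greiner et al.~\cite{GNS} obtained the Bell number $B_{\lceil\alpha\rceil}$ as a ratio.
Bampis et al.~\cite{BKLLS} proved the ratio $(1+\varepsilon)\B_\alpha$ in the fully heterogeneous model; we know of no later improvement.
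Makarychev and Sviridenko~\cite{MS} extended this guarantee to a wide class of problems, by means of a decoupling inequality in which the constant $\B_\alpha$ is optimal.
For identical processors of fixed speed, Megow and Zondervan~\cite{MZ} recently showed that doubling the speed eliminates migration.

If all windows and all exponents coincide, the problem is to minimize the $\ell_\alpha$ norm of the loads of unrelated machines.
Azar and Epstein~\cite{AE} approximate this norm within a factor of $2$, that is, the energy within $2^\alpha$;
better factors appear in \cite{KMPS,MS,IL}.
These algorithms control one load per processor, while general windows impose a constraint for every time interval.

Our first algorithm builds on three known ideas:
the matching of jobs to buckets of Shmoys and Tardos~\cite{ST};
the grouping of jobs by size class and by time used for flow time problems~\cite{GK,BK};
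and the separate accounting of fractional loads and single jobs in~\cite{AE}.
Our second algorithm is in the spirit of the power of two choices~\cite{ABKU}.

\subsection{Notation}

Let $OPT$ be the minimum energy and let $\alpha=\max_i\alpha_i$.
We regard $\alpha>1$ as fixed and put $a_0=(1+\alpha)/2$.
For real $a\ge1$, the generalized Bell number is $\B_a=\E[P^a]$, where $P$ is a Poisson variable with mean $1$.
It is strictly increasing in $a$.
The letters $c$ and $C$ denote positive constants that depend only on $\alpha$ and may change from line to line.

The endpoints of the windows on a processor cut time into \emph{elementary intervals}.
All speeds and rates below are constant on each of them and vanish outside them.
Powers with exponent $\alpha_i$ enter our algorithms only as objective coefficients.
Both final ratios leave room for rounding these coefficients, so we treat them as exact.

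\subsection{Our Contribution}

In Section~\ref{sec:matching} we give a deterministic $8^\alpha$-approximation algorithm (Theorem~\ref{thm:exp}).
Since $\B_\alpha=\Theta(\alpha/\log\alpha)^\alpha$, this is the first single-exponential ratio for the problem.
It is smaller than $\B_\alpha$ for all $\alpha\ge44$.
In Section~\ref{sec:random} we improve on \cite{BKLLS} in the whole range:
for every $\alpha>1$ there is a randomized algorithm with ratio $\B_\alpha-\delta_\alpha$, where $\delta_\alpha>0$ does not depend on the instance (Theorem~\ref{thm:all}).
In Section~\ref{sec:hard} we observe that a known reduction gives a lower bound of order $(3/2)^\alpha$ (Theorem~\ref{thm:hard}).
The logarithm of the optimal ratio therefore grows linearly in $\alpha$.
Table~\ref{tbl} compares the ratios.

We do not determine the optimal base of the exponential.
Also, the constants $\delta_\alpha$ given by our proof are very small, and we have not optimized them.

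\begin{table}[ht]
\centering
\begin{tabular}{c||c|c}
Value of $\alpha$ & Ratio of \cite{BKLLS} & This paper\\ \hline\hline
$2$ & $2(1+\varepsilon)$ & $2-\delta_2$\\
$3$ & $5(1+\varepsilon)$ & $5-\delta_3$\\
$50$ & $1.9\cdot10^{47}$ & $1.5\cdot10^{45}$\\
$100$ & $4.8\cdot10^{115}$ & $2.1\cdot10^{90}$\\
$\alpha\to\infty$ & $2^{\Theta(\alpha\log\alpha)}$ & $8^\alpha$
\end{tabular}
\caption{Approximation ratios for heterogeneous processors without migrations.}
\label{tbl}
\end{table}

\section{Technical Probabilistic Propositions}

This section is needed only for Section~\ref{sec:random}.
Fix $a\in[1,\alpha]$ and let $\varphi(z)=z^a$.
A \emph{local instance} consists of finitely many numbers $x_j,p_j\in[0,1]$ and $\sigma_j>0$ such that the products $\mu_j=x_jp_j$ have sum at most $1$.
We put
\[
v_j=p_j\sigma_j,\qquad u=\sum_j\mu_j\sigma_j,\qquad \Lambda=\sum_j\mu_j\sigma_j^a .
\]
Jensen's inequality gives $u^a\le\Lambda$.
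Let the $Z_j$ be independent variables, with $Z_j=v_j$ with probability $x_j$ and $Z_j=0$ otherwise.
Let $Z=\sum_jZ_j$, so that $\E[Z]=u$.
When $\Lambda=1$, we call $j$ \emph{regular} if
\[
\tfrac12\le\sigma_j\le2,\qquad p_j\ge\tfrac12,\qquad x_j\le\tfrac18,
\]
and we let $\rho$ be the sum of $\mu_j$ over the regular $j$.

Part (a) of Proposition~\ref{prop:bell} is the known bound \cite{BKLLS,MS}.
Part (b) says that it is nearly tight only if nearly all of the mass is regular.

\begin{proposition}\label{prop:bell}
(a) $\E[Z^a]\le\B_a\Lambda$.
(b) If $\Lambda=1$ and $a\ge a_0$, then $\E[Z^a]\le\B_a-c(1-\rho)$.
\end{proposition}
\begin{proof}
We may assume that $\Lambda=1$ and that all $\mu_j$ are positive.
Let the $P_j$ be independent Poisson variables with means $\mu_j$, and replace the terms $Z_j$ by $\sigma_jP_j$ one at a time.
When replacing $Z_j$, condition on the sum $r$ of the other terms, and let $f(y)=(r+y\sigma_j)^a-r^a$.
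The $a$-th moment increases by
\[
\bigl(\E[f(P_j)]-\mu_jf(1)\bigr)+\mu_j\bigl(f(1)-f(p_j)/p_j\bigr).
\]
The function $f$ is convex and $f(0)=0$, so both terms are nonnegative.
More precisely, the first is at least $\Pr(P_j=2)(f(2)-2f(1))$, and if $p_j<\frac12$ the second is at least $\mu_j(f(1)-2f(\frac12))$.

Suppose that $a\ge a_0$ and that $j$ is not regular although $\sigma_j\in[\frac12,2]$.
The sum $r$ has mean at most $u\le1$, so $r\le2$ with probability at least $\frac12$.
In that event $f(2)-2f(1)$ and $f(1)-2f(\frac12)$ are both at least $c$, by strict convexity and compactness.
Moreover, either $p_j<\frac12$, or $\mu_j>\frac1{16}$ and hence $\Pr(P_j=2)\ge\mu_j/(32e)$.
Thus this replacement increases the moment by at least $c\mu_j$.

Let $Y,Y_1,Y_2,\ldots$ be independent variables that take the value $\sigma_j$ with probability $\mu_j$, and $0$ with the remaining probability.
Then $\E[Y^a]=1$, and $\sum_j\sigma_jP_j$ is distributed as $Y_1+\dots+Y_P$ for an independent Poisson variable $P$ with mean $1$.
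Therefore
\begin{equation}\label{eq:gap}
\B_a-\E\Bigl[\Bigl(\sum_j\sigma_jP_j\Bigr)^a\Bigr]
=\E\Bigl[P^{a-1}\sum_{l\le P}Y_l^a-\Bigl(\sum_{l\le P}Y_l\Bigr)^a\Bigr].
\end{equation}
The expression inside the last expectation is nonnegative by convexity, which proves (a).

For (b) we keep only the event $P=2$, and we use
\[
2^{a-1}(y_1^a+y_2^a)-(y_1+y_2)^a\ge c\,(y_1^{a/2}-y_2^{a/2})^2 .
\]
To see this, assume by homogeneity that $y_2\le y_1=1$.
The left side is $2^{a-1}$ times the second difference of $\varphi$ at the points $y_2,\frac{1+y_2}2,1$.
It is at least $c(1-y_2)^2$ because $\varphi''\ge c$ on $[\frac12,1]$, while $1-y_2^{a/2}\le a(1-y_2)$.
Now let $q=\E[Y^{a/2}]\le1$. Then
\[
\E[(Y_1^{a/2}-Y_2^{a/2})^2]=2(1-q^2)\ge2(1-q)=\E[(Y^{a/2}-1)^2]\ge c\Pr\bigl(Y\notin[\tfrac12,2]\bigr).
\]
So \eqref{eq:gap} is at least $c\bigl(1-\sum_{j:\sigma_j\in[1/2,2]}\mu_j\bigr)$.
Adding the increases due to the replacements gives (b).
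\end{proof}

Proposition~\ref{prop:cov} shows that regular mass makes the load fluctuate.
Let $\Lambda=1$ and $g(r)=u/(u+r)$.
Let $R_j=Z-Z_j$, let $\tilde R_j$ be an independent copy of $R_j$, and define
\[
\Gamma_j=\E\bigl[(g(\tilde R_j)-g(R_j))\,\varphi'(R_j+v_j)\bigr],\qquad
G=\sum_jx_j(1-x_j)v_j\Gamma_j .
\]

\begin{proposition}\label{prop:cov}
We always have $G\ge0$. If $a\ge a_0$ and $\rho\ge\frac12$, then $G\ge c$.
\end{proposition}
\begin{proof}
By symmetry,
\[
2\Gamma_j=\E\bigl[(g(\tilde R_j)-g(R_j))\,(\varphi'(R_j+v_j)-\varphi'(\tilde R_j+v_j))\bigr].
\]
The two factors have the same sign, so $\Gamma_j\ge0$.

Now let $a\ge a_0$ and $\rho\ge\frac12$. Then $u\in[\frac14,1]$.
Each regular $k$ has $v_k\in[\frac14,2]$ and $\mu_k\le x_k\le2\mu_k$, so the $x_k$ of the regular indices have sum in $[\frac12,2]$.
Fix a regular $j$ and write $R_j=U+V$, where $U$ collects the other regular terms.
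Write $\tilde R_j=\tilde U+\tilde V$ in the same way.
We have
\[
\Pr(\tilde U=0)\ge e^{-16/7},\qquad \Pr(U\ge\tfrac14)\ge1-e^{-3/8},\qquad
\Pr(\tilde V\le V\le2)\ge\tfrac12\Pr(V\le2)^2\ge\tfrac18 .
\]
These three events are independent.
When they all occur, $\tilde R_j\le2$ and $R_j\ge\tilde R_j+\frac14$, so both factors above are at least $c$.
Hence $\Gamma_j\ge c$, and summing over the regular $j$ gives $G\ge c$.
\end{proof}

Proposition~\ref{prop:sparse} shows that rare changes hardly interact. Let $\gamma=\min\{1,a-1\}$.

\begin{proposition}\label{prop:sparse}
Let $z_j,z_j'\ge0$, and put $d_j=z_j'-z_j$, $z=\sum_jz_j$ and $W=\sum_j(z_j+z_j')$.
If the $b_j$ are independent Bernoulli variables with mean $\theta$, then
\[
\E\Bigl[\varphi\Bigl(z+\sum_jb_jd_j\Bigr)\Bigr]\le\varphi(z)+\theta\sum_j\bigl(\varphi(z+d_j)-\varphi(z)\bigr)+\alpha^2\theta^{1+\gamma}W^a .
\]
\end{proposition}
\begin{proof}
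For $y,y'\in[0,W]$ we have $|\varphi'(y)-\varphi'(y')|\le\alpha^2W^{a-1-\gamma}|y-y'|^\gamma$.
With $S_j=\sum_{k<j}b_kd_k$, it follows that
\[
\varphi(z+S_j+d_j)-\varphi(z+S_j)\le\varphi(z+d_j)-\varphi(z)+\alpha^2W^{a-1-\gamma}|S_j|^\gamma|d_j| .
\]
Multiply by $b_j$ and sum over $j$; the left side telescopes.
To finish, note that $b_j$ is independent of $S_j$, that $\E[|S_j|^\gamma]\le(\theta W)^\gamma$ by concavity, and that $\sum_j|d_j|\le W$.
\end{proof}

Finally, we use the following correlation inequality.

\begin{proposition}[Harris~\cite{Harris}]\label{prop:harris}
Two nondecreasing functions of the same independent Bernoulli variables have nonnegative covariance.
\end{proposition}

\section{Heterogeneous Multiprocessor without Migrations}

Both algorithms round the same LP, which is a variant of the compact relaxation in~\cite{BKLLS}.

\subsection{Linear Programming Relaxation}

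Let $s_{\min}=\min_{i,j}w_{ij}/(d_{ij}-r_{ij})$.
Let $s_{\max}$ be the sum of all $w_{ij}$ divided by the length of the shortest elementary interval.
Let $S$ consist of the speeds $s_{\min}(1+\varepsilon)^k$, $k=0,1,\ldots$, up to the first one that exceeds $s_{\max}$.
The variable $y_{ijs}\ge0$ indicates that job $j$ runs on processor $i$ at speed $s\in S$.
The variable $z_{ijs}(t)$ is the fraction of the elementary interval containing $t$ during which it does so; it is $0$ outside $[r_{ij},d_{ij}]$.
\begin{align*}
\min\ \sum_{i,j,s}w_{ij}s^{\alpha_i-1}y_{ijs}&\\
\sum_{i,s}y_{ijs}&=1 &&\forall j\\
s\int z_{ijs}(t)\,dt&=w_{ij}y_{ijs} &&\forall i,j,s\\
0\le z_{ijs}(t)&\le y_{ijs} &&\forall i,j,s,t\\
\sum_{j,s}z_{ijs}(t)&\le1 &&\forall i,t
\end{align*}
The size of this program is polynomial in the input size and in $1/\varepsilon$. Let $LP$ be its optimal value.

\begin{lemma}\label{lem:lp}
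$LP\le(1+\varepsilon)^{\alpha-1}OPT$.
\end{lemma}
\begin{proof}
Take an optimal assignment and schedule each processor by the algorithm of~\cite{YDS}.
Each job then runs at a constant speed, equal to the total work of some jobs divided by the length of a union of elementary intervals.
This speed lies in $[s_{\min},s_{\max}]$.
Round it up to $S$ and shorten the pieces of the job proportionally.
The result is a feasible solution of the LP, and the energy of each job grows by a factor of at most $(1+\varepsilon)^{\alpha-1}$.
\end{proof}

Fix an optimal solution and let $x_{ij}=\sum_sy_{ijs}$ and $\mu_{ij}(t)=\sum_sz_{ijs}(t)$.
From now on we ignore the pairs with $x_{ij}=0$. Define
\[
\sigma_{ij}=\frac{x_{ij}w_{ij}}{\int\mu_{ij}},\qquad p_{ij}(t)=\frac{\mu_{ij}(t)}{x_{ij}}\le1,\qquad v_{ij}(t)=p_{ij}(t)\sigma_{ij},
\]
\[
u_i(t)=\sum_jx_{ij}v_{ij}(t)=\sum_j\mu_{ij}(t)\sigma_{ij},\qquad \Lambda_i(t)=\sum_j\mu_{ij}(t)\sigma_{ij}^{\alpha_i}.
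\]
The \emph{rate} $v_{ij}$ vanishes outside the window of $j$, and $\int v_{ij}=w_{ij}$.

\begin{lemma}\label{lem:frac}
$\sum_i\int\Lambda_i\le LP$. Moreover, $u_i^{\alpha_i}\le\Lambda_i$ and $\sum_jx_{ij}v_{ij}^{\alpha_i}\le\Lambda_i$ at all times.
\end{lemma}
\begin{proof}
The number $\sigma_{ij}$ is the average of the speeds $s$ with weights $\int z_{ijs}$.
By Jensen's inequality,
$\sigma_{ij}^{\alpha_i}\int\mu_{ij}\le\sum_ss^{\alpha_i}\int z_{ijs}=\sum_sw_{ij}s^{\alpha_i-1}y_{ijs}$, which gives the first claim.
The second follows from Jensen's inequality and $\sum_j\mu_{ij}(t)\le1$.
The third follows from $p_{ij}^{\alpha_i}\le p_{ij}$.
\end{proof}

\subsection{Rounding by a Matching}\label{sec:matching}

Let $\beta=5/2$.
For an integer $k$, the \emph{class} $\mathcal{J}_{ik}$ consists of the jobs with $\beta^{k-1}<w_{ij}\le\beta^k$.
We spread the mass $x_{ij}$ of each job over time in proportion to its rate.
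The mass of a nonempty class up to time $t$ is then
\[
F_{ik}(t)=\sum_{j\in\mathcal{J}_{ik}}\frac{x_{ij}}{w_{ij}}\int_{-\infty}^tv_{ij},
\]
a continuous, nondecreasing and piecewise linear function.
Let $N=\lceil F_{ik}(\infty)\rceil$ and choose $-\infty=\tau_0<\tau_1<\dots<\tau_N=\infty$ with $F_{ik}(\tau_l)=l$ for $0<l<N$.
The open intervals $(\tau_{l-1},\tau_l)$ are the \emph{buckets} of the class.
There are at most $n+nm$ buckets in total.

For a job $j\in\mathcal{J}_{ik}$ and a bucket $K$ of this class, let
\[
f_{jK}=\frac{x_{ij}}{w_{ij}}\int_Kv_{ij}.
\]
If $f_{jK}>0$, we join $j$ and $K$ by an edge of cost $E_{ij}=\int v_{ij}^{\alpha_i}$.
The values $f_{jK}$ sum to $1$ at every job.
They sum to at most $1$ at every bucket, and to exactly $1$ at every bounded bucket.
Thus $f$ is a fractional matching that covers all jobs.
By Lemma~\ref{lem:frac} its cost is $\sum_{i,j}x_{ij}E_{ij}\le LP$.
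The bipartite matching polytope is integral, so some matching covers all jobs and has cost at most $LP$.

\begin{algorithm}[ht]
\caption{}\label{alg:match}
\begin{algorithmic}[1]
\STATE Solve the LP with $\varepsilon=1/50$ and form the buckets.
\STATE Compute a minimum-cost matching that covers all jobs, and assign each job to the processor of its bucket.
\STATE Let $M_i(t)$ be the maximum of $v_{ij}(t)$ over the jobs assigned to $i$, or $0$ if there are none.
\STATE Run processor $i$ by Earliest Deadline First at speed $s_i(t)=\frac52u_i(t)+\frac{16}3M_i(t)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:feasible}
Algorithm~\ref{alg:match} meets all deadlines.
\end{lemma}
\begin{proof}
Fix a processor $i$ and times $t_1<t_2$.
Let $A$ be the set of jobs assigned to $i$ whose windows lie in $[t_1,t_2]$.
By the standard feasibility criterion for Earliest Deadline First, it suffices to prove $\sum_{j\in A}w_{ij}\le\int_{t_1}^{t_2}s_i$.
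Assume that $A$ is nonempty.
Every job of $A$ is matched to a bucket that meets $(t_1,t_2)$.
This bucket either lies inside $(t_1,t_2)$ or contains $t_1$ or $t_2$.

A bucket $K$ of class $k$ that lies inside $(t_1,t_2)$ is bounded. Hence
\[
\int_K\sum_{j\in\mathcal{J}_{ik}}x_{ij}v_{ij}=\sum_{j\in\mathcal{J}_{ik}}f_{jK}w_{ij}\ge\beta^{k-1},
\]
whereas the job matched to $K$ has work at most $\beta^k$.
Buckets of the same class are disjoint, and different classes contain different jobs.
So the jobs matched to buckets of this kind have total work at most $\beta\int_{t_1}^{t_2}u_i$.

In each class at most two buckets contain $t_1$ or $t_2$.
Let $j^*$ be a job of $A$ with maximum work $w^*$, and let $k^*$ be its class.
As $\beta^{k^*-1}<w^*$, the jobs of $A$ matched to such buckets have total work at most
\[
2w^*+2\sum_{k<k^*}\beta^k\le\Bigl(2+\frac{2\beta}{\beta-1}\Bigr)w^*=\frac{16}3w^*.
\]
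Finally, the window of $j^*$ lies in $[t_1,t_2]$, so $w^*=\int_{t_1}^{t_2}v_{ij^*}\le\int_{t_1}^{t_2}M_i$.
Adding the two bounds proves the lemma.
\end{proof}

\begin{theorem}\label{thm:exp}
Algorithm~\ref{alg:match} is a deterministic polynomial-time $8^\alpha$-approximation algorithm for preemptive speed scaling on fully heterogeneous processors without migrations.
\end{theorem}
\begin{proof}
We have $s_i=\frac{47}6\bigl(\frac{15}{47}u_i+\frac{32}{47}M_i\bigr)$. By convexity the energy is at most
\[
\Bigl(\frac{47}6\Bigr)^{\alpha}\Bigl(\frac{15}{47}\sum_i\int u_i^{\alpha_i}+\frac{32}{47}\sum_i\int M_i^{\alpha_i}\Bigr).
\]
The first sum is at most $LP$ by Lemma~\ref{lem:frac}.
The function $M_i^{\alpha_i}$ is at most the sum of $v_{ij}^{\alpha_i}$ over the jobs assigned to $i$.
So the second sum is at most the cost of the matching, which is at most $LP$.
By Lemma~\ref{lem:lp} the ratio is at most $\bigl(\frac{47}6\cdot\frac{51}{50}\bigr)^\alpha=7.99^\alpha$.
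\end{proof}

\noindent\textbf{Remark:} Lemma~\ref{lem:feasible} does not depend on the power functions.
For example, suppose that all deadlines can be met without migration at speed $1$.
Then the LP with $S=\{1\}$ is feasible, its solution gives $u_i,M_i\le1$, and the algorithm meets all deadlines at speed $47/6$.

\subsection{Randomized Rounding with Corrections}\label{sec:random}

We now round the jobs independently and then let a small random fraction of them react to the outcome.
A job can react in two ways: it can favor its less loaded processors, and on a given processor it can shift work to less loaded times.
Both are needed.
The average loads in its windows may be equal on all processors, and the load may also be constant inside each window.

Draw two independent assignments.
In each, the jobs choose independently, and job $j$ goes to processor $i$ with probability $x_{ij}$.
Let $R_{ij}(t)$ be the sum of $v_{ik}(t)$ over the jobs $k\ne j$ that the first assignment sends to $i$.
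Define $\tilde R_{ij}(t)$ in the same way from the second assignment, which serves only to center the following quantities:
\[
\xi_{ij}(t)=\frac{u_i(t)}{u_i(t)+R_{ij}(t)}-\frac{u_i(t)}{u_i(t)+\tilde R_{ij}(t)},\qquad
\bar\xi_{ij}=\frac1{w_{ij}}\int v_{ij}\,\xi_{ij}.
\]
We set $\xi_{ij}(t)=0$ if $u_i(t)=0$.
These variables lie in $[-1,1]$, have mean $0$, and do not depend on the choices of job $j$.
Put
\[
A_{ij}=\bar\xi_{ij}-\sum_{i'}x_{i'j}\bar\xi_{i'j},\qquad
H_{ij}(t)=\frac{1-x_{ij}}{\alpha}\bigl(\xi_{ij}(t)-\bar\xi_{ij}\bigr).
\]
Algorithm~\ref{alg:random} has three parameters $\varepsilon,\kappa,\theta\in(0,\frac14]$, which will depend only on $\alpha$.

\begin{algorithm}[ht]
\caption{}\label{alg:random}
\begin{algorithmic}[1]
\STATE Solve the LP and draw the two assignments.
\STATE Each job $j$ independently draws a \emph{proposal}: processor $i$ with probability $x_{ij}(1+\kappa A_{ij})$, together with the rate $v_{ij}(t)(1+\kappa H_{ij}(t))$.
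\STATE Each job independently adopts its proposal with probability $\theta$. Otherwise it keeps its processor $i$ from the first assignment and the rate $v_{ij}$.
\STATE In each elementary interval, run each processor at the sum of the rates of its jobs, and share the interval in proportion to these rates.
\end{algorithmic}
\end{algorithm}

Since $|A_{ij}|,|H_{ij}|\le2$, the factors $1+\kappa A_{ij}$ and $1+\kappa H_{ij}$ lie in $[\frac12,\frac32]$.
Also, $\sum_ix_{ij}A_{ij}=0$ and $\int v_{ij}H_{ij}=0$.
So the probabilities in Step 2 sum to $1$, each proposed rate has integral $w_{ij}$, and the schedule is always feasible.

For the analysis, fix a processor $i$ and a time $t$ with $\Lambda_i(t)>0$; at other times the processor is idle.
We drop $i$ and $t$ from the notation and put $a=\alpha_i$.
The numbers $x_j,p_j,\sigma_j$ form a local instance.
Measuring speeds at this time in a suitable unit, we assume that $\Lambda=1$; this does not affect $\xi_j=g(R_j)-g(\tilde R_j)$.
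Let $Z_j$ and $Z_j'$ be the rates that job $j$ contributes here in the first assignment and in its proposal, respectively.
Thus $Z=\sum_jZ_j=R_j+Z_j$.
We first estimate the effect of adopting a single proposal.

\begin{lemma}\label{lem:single}
$\displaystyle\sum_j\E\bigl[\varphi(R_j+Z_j')-\varphi(Z)\bigr]\le-\frac{\kappa G}{\alpha}+C\kappa^2$.
\end{lemma}
\begin{proof}
Jobs with $v_j=0$ contribute nothing.
Fix another job $j$, write $R=R_j$ and $v=v_j$, and let $h(r)=\varphi(r+v)-\varphi(r)$.
Conditioning on the choices of the other jobs in both assignments shows that the term of $j$ equals
\[
x_j\,\E\Bigl[(1+\kappa A_j)\bigl(\varphi(R+v+\kappa H_jv)-\varphi(R)\bigr)-h(R)\Bigr].
\]
We expand $\varphi$ around $R+v$, using $|\kappa H_jv|\le(R+v)/2$ and $v\le R+v$.
The term is at most
\begin{equation}\label{eq:taylor}
\kappa x_j\,\E\bigl[A_jh(R)+H_jv\,\varphi'(R+v)\bigr]+C\kappa^2x_jv\,\E[(R+v)^{a-1}].
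\end{equation}
The remainders sum to $C\kappa^2\sum_j\E[Z_jZ^{a-1}]=C\kappa^2\E[Z^a]$, which is at most $C\kappa^2\B_\alpha$ by Proposition~\ref{prop:bell}(a).

Let $h_1(r)=h(r)-\frac v\alpha\varphi'(r+v)$. By the definitions of $A_j$ and $H_j$,
\begin{equation}\label{eq:split}
\begin{split}
A_jh(R)+H_jv\,\varphi'(R+v)={}&(1-x_j)\,\bar\xi_{ij}\,h_1(R)-\sum_{i'\ne i}x_{i'j}\,\bar\xi_{i'j}\,h(R)\\
&+\frac{(1-x_j)v}{\alpha}\,\xi_j\,\varphi'(R+v).
\end{split}
\end{equation}
The function $h$ is nondecreasing by convexity.
So is $h_1$: for $r>0$ and $q=r/(r+v)$,
\[
h_1'(r)=a(r+v)^{a-1}\Bigl(1-q^{a-1}-\frac{a-1}{\alpha}(1-q)\Bigr)\ge0,
\]
because $1-q^{a-1}\ge\gamma(1-q)$ and $(a-1)/\alpha\le\gamma$.

We may generate the first assignment as follows.
Each job $k\neq j$ draws an indicator that says whether it goes to $i$.
Independently, it draws the processor that it uses otherwise (an arbitrary one if $x_{ik}=1$).
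Condition on these alternative processors and on the second assignment; this does not change the distribution of $R$.
As functions of the indicators, $R$ is nondecreasing, $\bar\xi_{ij}$ is nonincreasing, and $\bar\xi_{i'j}$ is nondecreasing for $i'\ne i$.
Apply Proposition~\ref{prop:harris} and then remove the conditioning.
Since $\E[\bar\xi_{ij}]=\E[\bar\xi_{i'j}]=0$, we obtain
\[
\E[\bar\xi_{ij}h_1(R)]\le0\qquad\text{and}\qquad\E[\bar\xi_{i'j}h(R)]\ge0 .
\]
Hence the expectation of \eqref{eq:split} is at most that of its last term, which is $-(1-x_j)v\Gamma_j/\alpha$.
Substituting in \eqref{eq:taylor} and summing over $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:total}
The speed $\hat Z$ chosen by Algorithm~\ref{alg:random} satisfies
\[
\E[\hat Z^a]\le\E[Z^a]-\frac{\theta\kappa G}{\alpha}+C\theta(\kappa^2+\theta^\gamma).
\]
\end{lemma}
\begin{proof}
Condition on the assignments and the proposals, and apply Proposition~\ref{prop:sparse} with $z_j=Z_j$ and $z_j'=Z_j'$.
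By Lemma~\ref{lem:single}, it remains to show that $\E[(Z+\sum_jZ_j')^a]\le C$.
Given the two assignments, the variables $\frac49Z_j'$ are independent.
They come from the local instance with speeds $\sigma_j$ and with
\[
x_j'=x_j(1+\kappa A_j),\qquad p_j'=\tfrac49p_j(1+\kappa H_j),
\]
for which $x_j'p_j'\le\mu_j$.
Proposition~\ref{prop:bell}(a) gives $\E[(\sum_jZ_j')^a]\le(9/4)^a\B_a$ and $\E[Z^a]\le\B_a$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:all}
For every $\alpha>1$ there are parameters $\varepsilon,\kappa,\theta$ and a constant $\delta_\alpha>0$ such that
Algorithm~\ref{alg:random} runs in polynomial time and returns a feasible schedule of expected energy at most $(\B_\alpha-\delta_\alpha)OPT$,
on every instance with $\max_i\alpha_i\le\alpha$.
\end{theorem}
\begin{proof}
The preceding analysis uses only that $\alpha_i\le\alpha$.
Fix the constant $C$ of Lemma~\ref{lem:total}, and consider a processor and a time as above.

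Suppose first that $a<a_0$ or $\rho<\frac12$.
Proposition~\ref{prop:bell} and the inequality $\B_{a_0}<\B_\alpha$ give $\E[Z^a]\le\B_\alpha-c_1$ for a constant $c_1>0$.
Since $G\ge0$, Lemma~\ref{lem:total} yields
\[
\E[\hat Z^a]\le\B_\alpha-c_1+2C\theta .
\]
Otherwise Proposition~\ref{prop:cov} gives $G/\alpha\ge c_2$ for a constant $c_2>0$, and $\gamma\ge\gamma_0=\min\{1,a_0-1\}>0$.
In this case
\[
\E[\hat Z^a]\le\B_\alpha-\theta\bigl(c_2\kappa-C\kappa^2-C\theta^{\gamma_0}\bigr).
\]
Choose $\kappa$ with $C\kappa\le c_2/4$, and then $\theta$ with $C\theta^{\gamma_0}\le c_2\kappa/4$ and $C\theta\le c_1/4$.
In both cases $\E[\hat Z^a]\le\B_\alpha-2\delta_\alpha$, where $\delta_\alpha=\frac14\min\{c_1,c_2\kappa\theta\}$.

In the original units, the expected power of processor $i$ at time $t$ is therefore at most $(\B_\alpha-2\delta_\alpha)\Lambda_i(t)$.
By Lemmas~\ref{lem:lp} and~\ref{lem:frac}, the expected energy is at most $(\B_\alpha-2\delta_\alpha)(1+\varepsilon)^{\alpha-1}OPT$.
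A sufficiently small $\varepsilon$ completes the proof.
\end{proof}

\section{Inapproximability}\label{sec:hard}

The exponential dependence on $\alpha$ in Theorem~\ref{thm:exp} cannot be avoided.
The reduction below is that of Lenstra et al.~\cite{LST}, in the gap form used by Azar et al.~\cite{AERW} for $\ell_p$ norms.
We only track its dependence on $\alpha$.

An instance of 3-dimensional matching consists of disjoint sets $V_1,V_2,V_3$ of size $q$ and a set of triples in $V_1\times V_2\times V_3$.
Petrank~\cite{Petrank} proved that there are absolute constants $\Delta$ and $\eta>0$ with the following property.
Among instances in which each element lies in at most $\Delta$ triples,
it is $\mathcal{NP}$-hard to distinguish those with $q$ disjoint triples from those with at most $(1-\eta)q$ disjoint triples.

\begin{theorem}\label{thm:hard}
For every $\alpha>1$, it is $\mathcal{NP}$-hard to approximate the minimum energy within a factor smaller than $\frac{\eta}{3\Delta}(3/2)^\alpha$.
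\end{theorem}
\begin{proof}
We may assume that every element lies in some triple.
Create one processor with exponent $\alpha$ for each of the $m\le\Delta q$ triples, and let all windows be $[0,1]$.
Each element of $V_2\cup V_3$ gives one job of work $1$.
Each element of $V_1$ that lies in $k$ triples gives $k-1$ jobs of work $2$.
A job may run only on the triples that contain its element.
The total work is $2m$, and an assignment with loads $L_i$ has minimum energy $\sum_iL_i^\alpha$.

If there are $q$ disjoint triples, give them the jobs of work $1$ and give every other triple one job of work $2$.
The energy is $2^\alpha m$.

Suppose instead that there are at most $(1-\eta)q$ disjoint triples, and consider any assignment.
For each element of $V_1$, select one of its triples that has no job of work $2$.
The selected triples of load $2$ are disjoint, so at least $\eta q$ processors have load at most $1$.
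The average load is $2$, and hence $\sum_{i:L_i\ge3}(L_i-2)\ge\eta q$.
The energy is thus at least $3^{\alpha-1}\eta q\ge3^{\alpha-1}\eta m/\Delta$.
\end{proof}

\section{Conclusions}

For heterogeneous speed scaling without migrations, the optimal approximation ratio is $2^{\Theta(\alpha)}$ unless $\mathcal{P}=\mathcal{NP}$, and it is below the generalized Bell number for every $\alpha>1$.

The main open question is whether the base $8$ can be lowered to $2$, as in the case of a common window.
We were not able to prove this.
It would be best possible for the relaxation used here.
Indeed, take $k=\lceil\alpha\rceil$ processors with the common window $[0,1]$, a private job of work $1-1/k$ on each, and one job of work $1$ that may run anywhere.
With $1\in S$, the LP has value at most $k$, whereas $OPT\ge(2-1/k)^\alpha\ge2^{\alpha-1}$.
A second question is to obtain a sizable explicit improvement for $\alpha\le3$.

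\end{document}
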